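\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\spp}{\mathscr{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\pe}{P_{\exp}^{\bot}}
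\newcommand{\pb}{P_{\mathrm{bad}}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\var}{\mathrm{Var}}

\title[Realization of intermediate pressures]
{Realization of intermediate pressures for systems with the
Climenhaga-Thompson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an asymptotically entropy expansive system with the
Climenhaga-Thompson structure has an ergodic measure of every intermediate
pressure. Without asymptotic entropy expansiveness, this remains true above
the smaller of the obstructions to expansivity and to gluing. Two examples
show that the hypothesis cannot simply be dropped, even for denseness, and
that the lower endpoint of the interval may be missed.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{system} $(X,f)$ we mean a continuous self-map $f$ of a compact
metric space $(X,d)$. We write $\cm(X,f)$ for its invariant probability
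measures and $\cm_e(X,f)$ for the ergodic ones. For a continuous potential
$\phi$, let $P_\mu(\phi):=h_\mu(f)+\int\phi\,d\mu$ and
$$\spp(\phi):=\{P_\mu(\phi):\mu\in\cm_e(X,f)\},\qquad \sH(X,f):=\spp(0).$$
Katok's work \cite{Ka} gives $\sH(X,f)\supset[0,h(f))$ for $C^{1+\al}$
surface diffeomorphisms, and he conjectured the same in all dimensions. Lin and
Tian \cite{LT} have recently given counterexamples. It remains of interest to
know which mechanisms force all intermediate values to occur.

Specification is one such mechanism. Intermediate entropies follow from the
universality theorems of Burguet \cite{Bur} and of Chandgotia and Meyerovitch
\cite{CM}, which assume forms of specification for all orbit segments. Sun
\cite{SunAP} obtained all intermediate pressures from the approximate product
property together with asymptotic entropy expansiveness. Ji, Chen and Lin
\cite{JCL} did so for subshifts whose language is edit approachable by a set
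of words that is closed under gluing. Hou, Lin, Tian, Yuan and Zhao
\cite{HLTYZ} realized prescribed entropies and integrals for these subshifts
by uniquely ergodic measures.

In the structure of Climenhaga and Thompson \cite{CT}, only the segments in a
collection $\cg$ can be glued, and the result of gluing need not belong to
$\cg$. So the construction cannot be iterated. For asymptotically entropy
expansive systems with this structure, Sun \cite[Theorem 1.1]{Sun} proved that
$\spp(\phi)$ is \emph{dense} in $[P^*(\phi),P(\phi)]$, where $P(\phi)$ is the
topological pressure and
$$P^*(\phi):=\lim_{n\to\infty}\sup_{x\in X}\frac{\Phi(x,n)}n,\qquad
\Phi(x,n):=\sum_{k=0}^{n-1}\phi(f^kx).$$
Without asymptotic entropy expansiveness, he obtained denseness above
$\max\{P^*(\phi),\pe(\phi)\}$, where $\pe(\phi)$ is the pressure of
obstructions to expansivity.

We replace denseness by exact realization, on larger intervals. Put
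$$\chi(\cg,\phi):=\liminf_{n\to\infty}\
\inf\Big\{\frac{\Phi(x,n)}n:(x,n)\in\cg\Big\}.$$
This is at most $P^*(\phi)$ when $\cg$ contains arbitrarily long segments. Let
$\pb(\phi)$ be the pressure of the bad part of the decomposition (Definition
\ref{def_ct}).

\begin{theorem}\label{thmain}
Suppose that $(X,f,\phi)$ has the Climenhaga-Thompson structure, with good
collection $\cg$.
\begin{enumerate}
\item If $(X,f)$ is asymptotically entropy expansive, then
$$\spp(\phi)\supset\big(\chi(\cg,\phi),P(\phi)\big]
\supset\big(P^*(\phi),P(\phi)\big].$$
For $\phi=0$ this gives $\sH(X,f)\supset(0,h(f)]$.
\item With no further hypothesis,
$$\spp(\phi)\supset
\Big(\max\big\{\chi(\cg,\phi),\min\{\pe(\phi),\pb(\phi)\}\big\},\,P(\phi)\Big].$$
\end{enumerate}
\end{theorem}

The number $\chi(\cg,\phi)$ cannot be lowered in general. For the disjoint
union of the full $2$-shift with $\phi=0$ and a fixed point with $\phi=-1$,
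taking for $\cg$ the segments of the shift, we have $\chi(\cg,\phi)=0$ and
$\spp(\phi)=\{-1\}\cup[0,\ln2]$.

One would like the Climenhaga-Thompson structure alone to imply
$\spp(\phi)\supset[P^*(\phi),P(\phi)]$. This fails in two ways.

\begin{theorem}\label{thex}
There are systems of entropy $\ln5$ that have the Climenhaga-Thompson
structure for $\phi=0$ and behave as follows.
\begin{enumerate}
\item Given $\eta>0$, there is such a system with
$\pe(0),\pb(0)<2\ln2+\eta$ for which every invariant measure has entropy
greater than $\ln2-\eta$.
\item There is such a system that is asymptotically entropy expansive and has
$\sH(X,f)=(0,\ln5]$.
\end{enumerate}
\end{theorem}

Thus asymptotic entropy expansiveness cannot be removed from Theorem
\ref{thmain}(1), nor from \cite[Theorem 1.1]{Sun}, and the interval $(0,h(f)]$
is optimal. The first example also confirms the suspicion, expressed in
\cite{Sun}, that the structure does not imply asymptotic entropy expansiveness.
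It shows that, for $\phi=0$, the threshold in Theorem \ref{thmain}(2) cannot be
multiplied by a constant smaller than $1/2$. We do not know the best constant
in $[1/2,1]$.

Theorem \ref{thmain} comes from the following statement, which uses no
regularity of $\phi$ beyond continuity. Here $h^*(f)$ is the tail entropy.

\begin{theorem}\label{thgen}
Suppose that $\cg\subset X\times\NN$ has the gluing orbit property and that
$\chi(\cg,\phi)<\al<P(\cg,\phi)$. Each of the following conditions implies
$\al\in\spp(\phi)$.
\begin{enumerate}
\item[(a)] The entropy map is upper semi-continuous and
$\al>\chi(\cg,\phi)+h^*(f)$.
\item[(b)] $\al>\pe(\phi)$.
\item[(c)] $\cg$ is the good collection of a decomposition with
$\al>\pb(\phi)$.
\end{enumerate}
\end{theorem}

If all segments can be glued, we may take $\cg=X\times\NN$ in (c). Then
$\pb(\phi)=-\infty$ and $\chi(\cg,\phi)=\min_\mu\int\phi\,d\mu$. This gives the
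whole open range with no expansiveness of any kind.

\begin{corollary}
If $(X,f)$ has the gluing orbit property, then for every continuous $\phi$,
$$\spp(\phi)\supset\Big(\min_{\mu\in\cm(X,f)}\int\phi\,d\mu,\ P(\phi)\Big).$$
\end{corollary}

Theorem \ref{thmain}(1) also applies to the Ma\~n\'e diffeomorphisms and
H\"older potentials of \cite{CFT} treated in \cite[Corollary 1.2]{Sun}.
Intermediate entropies for Ma\~n\'e diffeomorphisms were already obtained in
\cite{SunEq}, through uniqueness of equilibrium states.

Our gluing construction is that of \cite{Sun}, and the use of Baire category
follows \cite{SunAP}. The main new tool is Lemma \ref{le_ivt}, an intermediate
value theorem on the full shift, which allows us to glue only once in cases
(a) and (b). Smoothing a partition to obtain an upper semi-continuous entropy
is in the spirit of \cite{Dow}. The examples combine universal prediction
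\cite{Rya} with a branching version of Miller's weight argument \cite{Mil} for
the complex sequences of Durand, Levin and Shen \cite{DLS}.

\section{Preliminaries}

We fix $(X,f)$ and $\phi$, and let $\NN=\{0,1,\dots\}$. For a compact invariant
set $\Lambda$ we write $\cm(\Lambda)$ for $\cm(\Lambda,f)$. Standard facts on
entropy are taken from \cite{Wal}.

\subsection{Entropy and Pressure}
Let $d_n(x,y):=\max_{0\le k<n}d(f^kx,f^ky)$. A set is
\emph{$(n,\ep)$-separated} if its distinct points are at $d_n$-distance greater
than $\ep$. For $K\subset X$, let $h(K,\ep)$ be the upper exponential growth
rate of the largest cardinality of such a subset of $K$. For
$\cc\subset X\times\NN$, put $\cc^{(n)}:=\{x:(x,n)\in\cc\}$ and
\begin{gather*}
\Theta(\cc,n,\ep):=\sup\Big\{\sum_{x\in E}e^{\Phi(x,n)}:
E\subset\cc^{(n)}\text{ is $(n,\ep)$-separated}\Big\},\\
P(\cc,\phi,\ep):=\limsup_{n\to\infty}\frac1n\ln\Theta(\cc,n,\ep),\qquad
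P(\cc,\phi):=\sup_{\ep>0}P(\cc,\phi,\ep).
\end{gather*}
A set $\Lambda\subset X$ is identified with $\Lambda\times\NN$. We write
$\var(\phi,\delta):=\sup\{|\phi(x)-\phi(y)|:d(x,y)\le\delta\}$.

Choose continuous functions $g_j:X\to[0,1]$, $j\ge1$, with dense linear span,
and metrize the probability measures by
$D(\mu,\mu'):=\sum_j2^{-j}|\int g_j\,d\mu-\int g_j\,d\mu'|$. Let
$\ce_n(x):=\frac1n\sum_{k<n}\delta_{f^kx}$, and let $\ce(x)$ be its limit when
that exists. For an invariant measure $\mu$ put
$$\Delta(\mu):=\int D(\ce(x),\mu)\,d\mu(x)=\inf_n\int D(\ce_n(x),\mu)\,d\mu(x).$$
The second equality follows from the ergodic theorem and Jensen's inequality.
Hence $\Delta$ is upper semi-continuous. It vanishes exactly at the ergodic
measures, and since $D\le1$,
\begin{equation}\label{eq_defect}
\Delta((1-s)\mu+s\mu')\le\Delta(\mu)+2s\qquad(0\le s\le1).
\end{equation}

\subsection{Expansiveness}
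Let $\Gamma_\ep(x):=\{y:d(f^nx,f^ny)<\ep\text{ for all }n\in\NN\}$. Put
$h^*(f,\ep):=\sup_{x}\sup_{\delta>0}h(\Gamma_\ep(x),\delta)$ and
$h^*(f):=\lim_{\ep\to0}h^*(f,\ep)$. The system is \emph{asymptotically entropy
expansive} if $h^*(f)=0$. Let $\NE(\ep):=\{x:\Gamma_\ep(x)\ne\{x\}\}$ and
$$\pe(\phi,\ep):=\sup\{P_\mu(\phi):\mu\in\cm_e(X,f),\ \mu(\NE(\ep))>0\},\qquad
\pe(\phi):=\lim_{\ep\to0}\pe(\phi,\ep).$$
For a homeomorphism one may define $\NE(\ep)$ with all integers $n$, as in
\cite{CT}. The proofs of Theorems \ref{thmain} and \ref{thgen} cover both
conventions.

For each $\ep>0$, fix points $c_1,\dots,c_L$ whose open $\ep/4$-balls cover
$X$. For $\rho\in I:=[\ep/4,\ep/3]$, let $\ca_\rho$ be the partition generated
by the balls $B(c_i,\rho)$. Its atoms have diameter at most $2\ep/3$. Define
$$h^\ep_\mu:=\frac1{|I|}\int_Ih_\mu(f,\ca_\rho)\,d\rho\ \le\
\min\{h_\mu(f),L\ln2\}.$$

\begin{lemma}\label{le_scale}
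\begin{enumerate}
\item The map $\mu\mapsto h^\ep_\mu$ is affine and upper semi-continuous, and
$h^\ep_\mu\to h_\mu(f)$ as $\ep\to0$.
\item If $\mu(\NE(\ep))=0$, then $h^\ep_\mu=h_\mu(f)$.
\item If $E_j$ is $(n_j,\ep)$-separated, $n_j\to\infty$ and
$|E_j|^{-1}\sum_{x\in E_j}\ce_{n_j}(x)\to\mu$, then
$h^\ep_\mu\ge\limsup_j\frac1{n_j}\ln|E_j|$.
\item Given $\ep,\eta>0$, every sufficiently small $\delta$ satisfies
$h^\ep_\mu\le h(\Lambda,\delta)+\eta$ for all compact invariant $\Lambda$ and
all $\mu\in\cm(\Lambda)$.
\item $h_\mu(f)\le h^\ep_\mu+h^*(f,\ep)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\mu$, we have $\mu(\partial\ca_\rho)=0$ for all but countably many
$\rho$. For these $\rho$, the affine map $\mu'\mapsto h_{\mu'}(f,\ca_\rho)$ is
upper semi-continuous at $\mu$. Now (1) follows from Fatou's lemma and
\cite[Theorem 8.3]{Wal}. For the same $\rho$, Misiurewicz's argument
\cite[proof of Theorem 8.6]{Wal} gives the bound in (3) for
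$h_\mu(f,\ca_\rho)$. In (2), the iterates of $\ca_\rho$ separate the points of
a set of full measure, so $\ca_\rho$ is a generator.

Let $\xi_n$ be a finite partition of a set of full measure into sets of
$d_n$-diameter at most $2\delta$. Put
$U_\rho:=\{x:|d(x,c_i)-\rho|\le2\delta\text{ for some }i\}$. The average of
$\mu(U_\rho)$ over $I$ is at most $4\delta L/|I|$. If $k<n$ and
$f^kx\notin U_\rho$, then the image under $f^k$ of the atom of $\xi_n$
containing $x$ lies in one atom of $\ca_\rho$. Hence
$$H_\mu(f^{-k}\ca_\rho\mid\xi_n)\le H_2(\mu(U_\rho))+\mu(U_\rho)L\ln2,$$
where $H_2$ is the binary entropy function. Sum over $k<n$, average over
$\rho$, and use the concavity of $H_2$. For $\delta$ small in terms of $\ep$
and $\eta$ only, we get
\begin{equation}\label{eq_fano}
h^\ep_\mu\le\tfrac1nH_\mu(\xi_n)+\eta .
\end{equation}
Taking $\xi_n$ from a maximal $(n,\delta)$-separated subset of $\Lambda$ proves
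(4).

By \cite[Proposition 2.2]{Bow}, for all $\delta,\eta>0$ there is $C$ such that
every closed $d_n$-ball of radius $2\ep/3$ is covered by
$Ce^{n(h^*(f,\ep)+\eta)}$ closed $d_n$-balls of radius $\delta$. Use these
covers to subdivide the atoms of $\bigvee_{k<n}f^{-k}\ca_\rho$, and apply
\eqref{eq_fano} at a scale $\ep'$. This gives
$h^{\ep'}_\mu\le h_\mu(f,\ca_\rho)+h^*(f,\ep)+2\eta$. Let $\eta,\ep'\to0$ and
average over $\rho$ to obtain (5).
\end{proof}

\subsection{The Climenhaga-Thompson structure}
A point $z$ \emph{$\delta$-traces} the segments $(x_k,n_k)_{k\ge0}$ with
\emph{gaps} $r_k\in\NN$ if $d_{n_k}(f^{t_k}z,x_k)\le\delta$ for all $k$, where
$t_k:=\sum_{i<k}(n_i+r_i)$. A collection $\cg$ satisfies GO$(\delta,N_0,\tau)$
if every sequence in $\cg$ with all $n_k\ge N_0$ is $\delta$-traced with gaps
less than $\tau$. It has the \emph{gluing orbit property} if for every
$\delta>0$ this holds for some positive integers $N_0$ and $\tau$.

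\begin{definition}\label{def_ct}
A \emph{decomposition} consists of collections
$\cd,\cp,\cg,\cs\subset X\times\NN$ such that each $(x,n)\in\cd$ admits a
splitting $n=p+g+s$ with $(x,p)\in\cp$, $(f^px,g)\in\cg$ and
$(f^{p+g}x,s)\in\cs$. We call $\cg$ the \emph{good collection} and put
$\pb(\phi):=P(\cd^c\cup\cp\cup\cs,\phi)$. The triple $(X,f,\phi)$ has the
\emph{Climenhaga-Thompson structure} if there is a decomposition such that
\begin{enumerate}
\item $\cg$ has the gluing orbit property;
\item $\pb(\phi)<P(\phi)$ and $\pe(\phi)<P(\phi)$;
\item for some $\ep>0$, the differences $|\Phi(x,n)-\Phi(y,n)|$ with
$(x,n)\in\cg$ and $d_n(x,y)<\ep$ are bounded.
\end{enumerate}
\end{definition}

This is the definition in \cite{Sun}. We shall not use (3). The next lemma is
a variant of the counting estimates of \cite{CT} that loses nothing in the
scale.

\begin{lemma}\label{le_extract}
For a decomposition and a compact invariant set $\Lambda$, let
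$\cg_\Lambda:=\cg\cap(\Lambda\times\NN)$. For every $\ep>0$,
$$P(\Lambda,\phi,\ep)\le\max\{P(\cg_\Lambda,\phi,\ep),\pb(\phi)\}.$$
\end{lemma}

\begin{proof}
Let $\gamma$ exceed the right side, and put $\cc:=\cd^c\cup\cp\cup\cs$. Choose
$\delta\le\ep/2$ with $\pb(\phi)+\var(\phi,\delta)<\gamma$. There is $C$ such
that $\Theta(\cc,n,\delta)e^{n\var(\phi,\delta)}$ and
$\Theta(\cg_\Lambda,n,\ep)$ are at most $Ce^{\gamma n}$ for all $n$.

Let $E\subset\Lambda$ be $(n,\ep)$-separated. The points with $(x,n)\notin\cd$
contribute at most $Ce^{\gamma n}$ to $\sum_Ee^{\Phi(x,n)}$. Consider those with
a given splitting $(p,g,s)$. Fix a maximal $(p,\delta)$-separated subset of
$\cc^{(p)}$ and a maximal $(s,\delta)$-separated subset of $\cc^{(s)}$. Assign
to $x$ points $u$ and $v$ of these sets with $d_p(x,u)\le\delta$ and
$d_s(f^{p+g}x,v)\le\delta$. Distinct points $x,x'$ with the same pair $(u,v)$
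must satisfy $d_g(f^px,f^px')>\ep$. So this splitting contributes at most
$C^3e^{\gamma n}$. There are at most $(n+1)^2$ splittings.
\end{proof}

The following lemma collects the estimates we need for the invariant sets of
\cite[Section 3]{Sun}. Put
$\varpi(\delta):=\sup\{D(\delta_x,\delta_y):d(x,y)\le\delta\}$.

\begin{lemma}\label{le_glue}
Suppose that $\cg$ satisfies GO$(\delta,N_0,\tau)$ and $N\ge N_0$. Let
$(E_k,n_k)_{k\ge0}$ be a sequence of period $M$, where $n_k\ge N$ and
$E_k\subset\cg^{(n_k)}$ is finite and nonempty. Put
$$W:=\sum_{k<M}n_k,\qquad t:=\frac1W\sum_{k<M}\ln|E_k|.$$
Let $Y$ be the set of points that $\delta$-trace, with gaps less than $\tau$,
some sequence $(x_k,n_k)$ with $x_k\in E_k$. Then
$\Lambda:=\bigcup_{j\ge0}f^j(Y)$ is compact and invariant, and the following
hold.
\begin{enumerate}
\item $h(\Lambda,2\delta)\le t+c/N$, where $c$ depends only on $\delta$ and
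$\tau$.
\item If every $E_k$ is $(n_k,\ep)$-separated and $\ep>2\delta$, then
$h(\Lambda,\ep-2\delta)\ge t-(\tau t+\ln\tau)/N$.
\item If $D(\ce_{n_k}(x),\mu_k)\le\eta$ for all $k<M$ and $x\in E_k$, then
every $\mu\in\cm(\Lambda)$ is within $\eta+\varpi(\delta)+\tau/N$ of
$\frac1W\sum_{k<M}n_k\mu_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triples (segments, gaps, tracing point) form a compact set, so $Y$ is
compact. Each point of $Y$ returns to $Y$ within $W+M\tau$ steps, so $\Lambda$
is a finite union of images of $Y$.

Cover $X$ by $c_0$ sets of $d_\tau$-diameter at most $2\delta$. Over $l$
periods, record for a point of $Y$ its segments, its gaps, and a member of the
cover containing its orbit at the start of each gap. There are at most
$e^{lWt}(c_0\tau)^{lM}$ records, and points with the same record are
$2\delta$-close in $d_{lW}$. Since an $(n,2\delta)$-separated subset of
$f^j(Y)$ lifts to an $(n+j,2\delta)$-separated subset of $Y$, we get (1).

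Among the $e^{lWt}$ choices of the first $lM$ segments, at least
$e^{lWt}\tau^{-lM}$ can be traced with the same first $lM$ gaps. The tracing
points are $(l(W+M\tau),\ep-2\delta)$-separated, which gives (2).

The bound in (3) holds for the empirical measure of a point of $Y$ over any
whole number of periods. Every ergodic measure on $\Lambda$ has a generic
point in $Y$, so it holds for ergodic measures, and then for all of
$\cm(\Lambda)$ by convexity.
\end{proof}

\section{Ergodic Measures with Prescribed Pressure}

This section is devoted to the following proposition, from which cases (a) and
(b) of Theorem \ref{thgen} will follow. We abbreviate $\chi:=\chi(\cg,\phi)$.

\begin{proposition}\label{pr_scale}
Suppose that $\cg$ has the gluing orbit property. Let $\ep>0$, $a\ge0$, and let
$\fh$ be an affine upper semi-continuous function on $\cm(X,f)$ with
$h^\ep_\mu\le\fh(\mu)\le h^\ep_\mu+a$. If
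$$\chi+a<\al<P(\cg,\phi,2\ep),$$
then $\fh(\mu)+\int\phi\,d\mu=\al$ for some $\mu\in\cm_e(X,f)$.
\end{proposition}

\subsection{An Intermediate Value Lemma}
On a full shift $(\Sigma,\sigma)$ over a finite alphabet, the entropy map is
upper semi-continuous, and every invariant measure $\nu$ is a limit of ergodic
measures whose entropies converge to $h_\nu(\sigma)$ \cite{EKW}.

\begin{lemma}\label{le_ivt}
Let $\Psi:\cm(\Sigma,\sigma)\to\RR$ be convex and upper semi-continuous, with
$\Psi(\nu_-)<0$ for some $\nu_-$. Suppose that there is a continuous function
$u$ on $\Sigma$ of positive topological pressure such that
$\Psi(\nu)\ge h_\nu(\sigma)+\int u\,d\nu$ for all ergodic $\nu$. Then $\Psi$
vanishes at some ergodic measure.
\end{lemma}

\begin{proof}
Throughout the proof we use the bounded metric
$D(\nu,\nu')+|h_\nu(\sigma)-h_{\nu'}(\sigma)|$. It identifies
$\cm(\Sigma,\sigma)$ with the graph of the entropy map, which is a $G_\delta$
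subset of a compact metric space. So closed subsets are Baire spaces. Balls are
convex, convex combinations are continuous, ergodic measures are dense, and
$\Psi$ and $\Delta$ remain upper semi-continuous.

Let $C$ be the closure of the open set $\{\Psi<0\}$. The nonempty open set
$\{h_\nu(\sigma)+\int u\,d\nu>0\}$ does not meet $\{\Psi<0\}$, since otherwise
the intersection would contain an ergodic measure. So it does not meet $C$. By
connectedness $K:=\partial C$ is nonempty. Clearly $\Psi\ge0$ on $K$.

Let $\nu\in K$ and $0<\theta<|\Psi(\nu_-)|$, and let $O$ be the open
$\theta$-ball about $\nu$. We claim that $\Psi<\theta$ somewhere in
$O\setminus C$. Suppose not. Choose $\nu_1\in O\setminus C$ and $s\in(0,1)$
with $s\Psi(\nu_1)<\theta$, and put $A(\xi):=(1-s)\xi+s\nu_1$. By convexity,
$A$ maps $O\cap\{\Psi<0\}$ into $O\cap\{\Psi<\theta\}\subset C$. By continuity,
$A$ maps $O\cap C$ into itself. Then $\nu_1=\lim_nA^n(\nu)\in C$, a
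contradiction.

The open set $(O\setminus C)\cap\{\Psi<\theta\}$ therefore contains an ergodic
measure $\nu'$. Put $\nu_s:=(1-s)\nu'+s\nu_-$ and $s_0:=\theta/|\Psi(\nu_-)|$.
Since $\Psi(\nu_{s_0})<0$, there is $s\le s_0$ with $\nu_s\in K$. This measure
is within $O(\theta)$ of $\nu$. It satisfies $\Psi(\nu_s)<\theta$, and
$\Delta(\nu_s)\le2s_0$ by \eqref{eq_defect}.

As $\theta$ is arbitrarily small, each relatively open set
$K\cap\{\Psi<1/j\}\cap\{\Delta<1/j\}$ is dense in $K$. A measure in all of them
is ergodic and satisfies $\Psi=0$.
\end{proof}

\subsection{Construction}
Choose $\eta>0$ with $\chi+a+4\eta<\al<P(\cg,\phi,2\ep)-2\eta$. Choose
$\delta<\ep/2$ such that $\var(\phi,\delta)<\eta$ and Lemma \ref{le_scale}(4)
holds for $2\delta$. Let $\cg$ satisfy GO$(\delta,N_0,\tau)$, and put
$B:=\tau\|\phi-\al\|_\infty$. There are arbitrarily large $n_-,n_+\ge N_0$, a
point $x_-\in\cg^{(n_-)}$ and an $(n_+,2\ep)$-separated set
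$E\subset\cg^{(n_+)}$ such that
\begin{equation}\label{eq_choice}
\Phi(x_-,n_-)<n_-(\chi+\eta),\qquad
\sum_{x\in E}e^{\Phi(x,n_+)}>e^{n_+(\al+2\eta)}.
\end{equation}

Let $\Sigma$ be the one-sided full shift whose letters are the segments
$(x,n_+)$, $x\in E$, and one further letter standing for $(x_-,n_-)$. Write
$n(\omega_0)$ for the length of the segment $\omega_0$. Let $\Omega$ be the
compact set of triples
$(\omega,r,z)\in\Sigma\times\{0,\dots,\tau-1\}^\NN\times X$ such that $z$
$\delta$-traces $\omega$ with gaps $r$. Put
$$R:=n(\omega_0)+r_0,\qquad F(\omega,r,z):=(\sigma\omega,\sigma r,f^Rz).$$
The projection $\pi:(\Omega,F)\to(\Sigma,\sigma)$ is onto, so every invariant
measure on $\Sigma$ has an invariant lift.

For $m\in\cm(\Omega,F)$ define
$$\bar m:=\int\sum_{j<R}\delta_{f^jz}\,dm,\qquad
\bar R:=\int R\,dm,\qquad \mu_m:=\bar m/\bar R.$$
The measure $\mu_m$ is $f$-invariant. It is ergodic when $m$ is, because an
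$f$-invariant set of points $z$ defines an $F$-invariant subset of $\Omega$.
The map $m\mapsto\bar m$ is continuous and affine. Hence
$$\psi(m):=\bar R\Big(\fh(\mu_m)+\int\phi\,d\mu_m-\al\Big)$$
is affine and upper semi-continuous. Put
$\Psi(\nu):=\max\{\psi(m):\pi_*m=\nu\}$.

By compactness, $\Psi$ is upper semi-continuous. It is also convex. Indeed, let
$\nu=(1-s)\nu_0+s\nu_1$ with $0<s<1$, and let $m$ lift $\nu$. The densities
$d\nu_i/d\nu$ are $\sigma$-invariant almost everywhere. So
$m_i:=((d\nu_i/d\nu)\circ\pi)\,m$ is an invariant lift of $\nu_i$, and
$m=(1-s)m_0+sm_1$. Finally, if $\nu$ is ergodic, the maximizing lifts form a
compact face of $\cm(\Omega,F)$, so one of them is ergodic.

\subsection{Estimates of Pressure}

\begin{lemma}\label{le_upper}
Let $\nu_-$ be the point mass at the constant sequence of letters $(x_-,n_-)$.
If $n_-$ is large enough, then $\Psi(\nu_-)<0$.
\end{lemma}

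\begin{proof}
If $m$ lifts $\nu_-$, then $\mu_m$ is carried by the set $\Lambda$ of Lemma
\ref{le_glue} with $E_k=\{x_-\}$. For large $n_-$ we have
$h(\Lambda,2\delta)<\eta$, so $\fh(\mu_m)\le a+2\eta$. By \eqref{eq_choice},
$$\psi(m)\le(n_-+\tau)(a+2\eta)+n_-(\chi+2\eta-\al)+B,$$
which is negative for large $n_-$.
\end{proof}

\begin{lemma}\label{le_lower}
Put $u(\omega):=\Phi(\omega_0)-n(\omega_0)(\al+\eta)-B-\ln(2\tau)$. Then
$\Psi(\nu)\ge h_\nu(\sigma)+\int u\,d\nu$ for every ergodic $\nu$. If $n_+$ is
large enough, then $u$ has positive topological pressure.
\end{lemma}

\begin{proof}
Let $m$ be an ergodic lift of $\nu$. Fix $\rho\in I$ and $\theta>0$. For
$k\ge1$ put $n:=\lceil k(\bar R+\theta)\rceil$. The $z$-marginal of $m$ is
absolutely continuous with respect to $\mu_m$. By the ergodic theorem and the
Shannon-McMillan-Breiman theorem, with $m$-probability tending to $1$ we have
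$\sum_{i<k}R\circ F^i\le n$, and $z$ lies in one of at most
$e^{n(h_{\mu_m}(f,\ca_\rho)+\theta)}$ prescribed atoms of
$\bigvee_{j<n}f^{-j}\ca_\rho$.

On this event, the word $\omega_0\cdots\omega_{k-1}$ is determined by the atom,
the first $k$ gaps and the positions of the letter $(x_-,n_-)$. This is because
points tracing different elements of $E$ are more than $2\ep-2\delta>\ep$ apart
in $d_{n_+}$. Counting these words and letting $k\to\infty$ and then
$\theta\to0$, we get
$$h_\nu(\sigma)\le\ln(2\tau)+\bar R\,h_{\mu_m}(f,\ca_\rho).$$
Averaging over $\rho$ gives $\bar R\,\fh(\mu_m)\ge h_\nu(\sigma)-\ln(2\tau)$.
The tracing property gives
$\int(\phi-\al)\,d\bar m\ge\int u\,d\nu+\ln(2\tau)$. Adding these proves the
first assertion.

As $u$ depends on one letter, its pressure is the logarithm of the sum of $e^u$
over the alphabet. By \eqref{eq_choice} this exceeds $n_+\eta-B-\ln(2\tau)$.
\end{proof}

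\begin{proof}[Proof of Proposition \ref{pr_scale}]
By Lemmas \ref{le_ivt}, \ref{le_upper} and \ref{le_lower}, there is an ergodic
$\nu$ with $\Psi(\nu)=0$. Take an ergodic maximizing lift $m$ and put
$\mu:=\mu_m$.
\end{proof}

\section{Proof of the Main Results}

\subsection{Above the pressure of the bad segments}
We first prove case (c) of Theorem \ref{thgen}. Here the entropy map need not
be upper semi-continuous. We therefore keep a lower bound for the entropy at
one fixed scale, and show that generically no entropy appears at finer scales.

Fix $\ep_0>0$ with $P(\cg,\phi,2\ep_0)>\al$. Call a pair
$(\mu,t)\in\cm(X,f)\times[0,\infty)$ \emph{available} if for every $\eta>0$
there is $\ep>\ep_0$ with the following property. For arbitrarily large $n$
there is a nonempty $(n,\ep)$-separated set $E\subset\cg^{(n)}$ such that
$$\Big|\frac1n\ln|E|-t\Big|<\eta,\qquad
D(\ce_n(x),\mu)<\eta\quad\text{for all }x\in E.$$
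Let $Z$ be the closed convex hull of the available pairs. By Lemma
\ref{le_scale}(1) and (3),
\begin{equation}\label{eq_tle}
t\le h^{\ep_0}_\mu\quad\text{for all }(\mu,t)\in Z.
\end{equation}
In particular, $Z$ is compact.

\begin{lemma}\label{le_avail}
Let $\Lambda$ be compact and invariant, $\ep>\ep_0$ and
$P(\cg_\Lambda,\phi,\ep)>-\infty$. There is an available pair $(\mu,t)$ with
$\mu\in\cm(\Lambda)$, $t\le h(\Lambda,\ep)$ and
$t+\int\phi\,d\mu\ge P(\cg_\Lambda,\phi,\ep)$.
\end{lemma}

\begin{proof}
Cover the probability measures on $\Lambda$ by finitely many sets of diameter
less than $1/j$. By the pigeonhole principle there are $n_j\ge j$ and an
$(n_j,\ep)$-separated set $E_j\subset\cg_\Lambda^{(n_j)}$ whose empirical
measures lie in one of these sets, with
$$\frac1{n_j}\ln\sum_{x\in E_j}e^{\Phi(x,n_j)}>P(\cg_\Lambda,\phi,\ep)-\frac1j.$$
Pass to a subsequence along which these empirical measures converge to some
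$\mu$ and $\frac1{n_j}\ln|E_j|$ converges to some $t$.
\end{proof}

Put $\ell(\mu,t):=t+\int\phi\,d\mu-\al$. Lemma \ref{le_avail} with $\Lambda=X$
gives $z_+\in Z$ with $\ell(z_+)>0$. Taking singletons $E$ along a sequence
that realizes $\chi$ gives $z_-\in Z$ with $\ell(z_-)=\chi-\al<0$. So
$K:=Z\cap\{\ell=0\}$ is nonempty and compact.

\begin{lemma}\label{le_dense}
For each $j\ge1$, the set
$K_j:=\{(\mu,t)\in K:\Delta(\mu)<1/j,\ h^{1/j}_\mu<t+1/j\}$ is open and dense
in $K$.
\end{lemma}

\begin{proof}
Openness follows from upper semi-continuity. Let $(\mu,t)\in K$, and let
$\eta>0$ satisfy $\al-2\eta>\pb(\phi)$. We first find a compact invariant set
$\Lambda$ and $\ep>\ep_0$ such that $|h(\Lambda,\ep)-t|<\eta$ and every
$\mu'\in\cm(\Lambda)$ satisfies
\begin{equation}\label{eq_lambda}
D(\mu',\mu)<\eta,\qquad
\Big|\int\phi\,d\mu'-\int\phi\,d\mu\Big|<\eta,\qquad
h^{1/j}_{\mu'}<t+2\eta.
\end{equation}

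The choices are made in the following order, with a tolerance $\eta_1$ that is
small compared with $\eta$.
\begin{enumerate}
\item Approximate $(\mu,t)$ within $\eta_1$ by a finite convex combination
$\sum\theta_i(\mu_i,t_i)$ of available pairs, with rational $\theta_i>0$. Let
$\ep_1>\ep_0$ be a scale that serves all these pairs with tolerance $\eta_1$.
\item Choose $\delta$ such that $\ep:=\ep_1-2\delta>\ep_0>2\delta$ and
$\varpi(\delta)<\eta_1$, and such that Lemma \ref{le_scale}(4) holds for
$2\delta$ at the scale $1/j$ with error $\eta$. This fixes $N_0$ and $\tau$.
\item Choose $N$ so large that the terms with denominator $N$ in Lemma
\ref{le_glue} are less than $\eta_1$. Choose $n_i\ge N$ and
$(n_i,\ep_1)$-separated sets $E_i$ as in the definition of availability.
\item Form a periodic sequence in which $(E_i,n_i)$ occurs $k_i$ times per
period, where $k_in_i$ is proportional to $\theta_i$.
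\end{enumerate}
Lemma \ref{le_glue} now provides $\Lambda$, with
$t-\eta<h(\Lambda,\ep)\le h(\Lambda,2\delta)<t+\eta$. Part (3) of that lemma
and the choice of $\delta$ give \eqref{eq_lambda}.

Long Birkhoff averages on $\Lambda$ are uniformly close to integrals against
measures in $\cm(\Lambda)$. Hence
$$P(\Lambda,\phi,\ep)\ge h(\Lambda,\ep)+\min_{\mu'\in\cm(\Lambda)}\int\phi\,d\mu'
\ge\al-2\eta>\pb(\phi).$$
By Lemma \ref{le_extract}, $P(\cg_\Lambda,\phi,\ep)\ge\al-2\eta$. Lemma
\ref{le_avail} gives an available pair $z'=(\mu',t')$ with
$\mu'\in\cm(\Lambda)$, $t'<t+\eta$ and $\ell(z')\ge-2\eta$. Together with
\eqref{eq_lambda}, this yields
$$|\ell(z')|\le2\eta,\qquad |t'-t|\le3\eta,\qquad
h^{1/j}_{\mu'}<t'+5\eta,\qquad\Delta(\mu')\le2\eta.$$
The last bound holds because $\cm(\Lambda)$ has diameter at most $2\eta$.

For a suitable sign and some $s\le2\eta/\min|\ell(z_\pm)|$, the point
$(1-s)z'+sz_\pm$ lies in $K$. It tends to $(\mu,t)$ as $\eta\to0$. For small
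$\eta$ it lies in $K_j$, by \eqref{eq_defect} and because $h^{1/j}$ is affine
and bounded.
\end{proof}

By Baire's theorem there is $(\mu,t)\in\bigcap_jK_j$. Then $\mu$ is ergodic,
and Lemma \ref{le_scale}(1) gives $h_\mu(f)\le t$. By \eqref{eq_tle},
$h_\mu(f)=t$. Thus $P_\mu(\phi)=\al$, which proves case (c).

\subsection{Proof of Theorems \ref{thgen} and \ref{thmain}}
In case (a), choose $\ep$ with $\chi+h^*(f,\ep)<\al<P(\cg,\phi,2\ep)$. By Lemma
\ref{le_scale}(5), Proposition \ref{pr_scale} applies with $\fh(\mu)=h_\mu(f)$
and $a=h^*(f,\ep)$.

In case (b), choose $\ep$ with $\pe(\phi,\ep)<\al<P(\cg,\phi,2\ep)$.
Proposition \ref{pr_scale} with $a=0$ gives an ergodic $\mu$ such that
$h^\ep_\mu+\int\phi\,d\mu=\al$. Then $P_\mu(\phi)\ge\al>\pe(\phi,\ep)$, so
$\mu(\NE(\ep))=0$. By Lemma \ref{le_scale}(2), $P_\mu(\phi)=\al$. This
completes the proof of Theorem \ref{thgen}.

Now assume the Climenhaga-Thompson structure. Lemma \ref{le_extract} with
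$\Lambda=X$ gives $P(\cg,\phi)=P(\phi)$. If $h^*(f)=0$, then
$h^\ep_\mu\to h_\mu(f)$ uniformly by Lemma \ref{le_scale}(5), so the entropy
map is upper semi-continuous. Thus Theorem \ref{thgen} gives all the asserted
values below $P(\phi)$.

Finally, choose $\ep$ with $\pe(\phi,\ep)<P(\phi)$. By the variational
principle and Lemma \ref{le_scale}(2), the function
$h^\ep_\mu+\int\phi\,d\mu$ has supremum $P(\phi)$. It is affine and upper
semi-continuous, so it attains this value at an ergodic measure. Hence
$P(\phi)\in\spp(\phi)$, and Theorem \ref{thmain} is proved.\qed

\section{Examples}

We prove Theorem \ref{thex} by constructing extensions of
$\Sigma:=\{1,\dots,5\}^\NN$. They are one-to-one over measures of large
entropy. Over measures of small entropy they carry additional symbols, which
are forced to be unpredictable. We write $w_{[i,n)}$ for $w_i\cdots w_{n-1}$.

\subsection{Good Words}
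A \emph{predictor} assigns to each finite word $v$ a positive rational
probability vector $q(\cdot\mid v)$ on a given finite set of letters, and
depends only on a bounded number of initial letters of $v$. There are countably
many predictors. Enumerate those for $\{1,\dots,5\}$ as $q_1,q_2,\dots$, and put
$$Q(w):=\sum_{l\ge1}2^{-l}\prod_{i<n}q_l(w_i\mid w_{[i+1,n)}),\qquad n=|w|.$$
This is a probability vector on the words of each length.

Fix $\kappa\in(2,5/2)$ and $n_0$ with $\sum_{n\ge n_0}(2/\kappa)^n\le1$. Let
$$\cb:=\{w:|w|\ge n_0,\ Q(w)\ge2^{-|w|}\},$$
and let $\cb^*$ be the set of concatenations of words of $\cb$, including the
empty word. There are at most $2^n$ words of length $n$ in $\cb$. By induction
there are at most $\kappa^n$ in $\cb^*$.

Call a word \emph{good} if none of its suffixes, including itself, lies in
$\cb$. Suffixes of good words are good. By removing suffixes in $\cb$
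repeatedly, we can write every word as a good word followed by a word of
$\cb^*$. For $\omega\in\Sigma$ put
$$H(\omega):=\{n\in\NN:\omega_{[0,n)}\text{ is good}\},\qquad
\Sigma_\infty:=\{\omega:H(\omega)\text{ is infinite}\}.$$
We have $0\in H(\omega)$ and $\sigma(\Sigma_\infty)\subset\Sigma_\infty$. So
$\nu(\Sigma_\infty)\in\{0,1\}$ for ergodic $\nu$.

\begin{lemma}\label{le_dich}
Let $\nu$ be ergodic. If $\nu(\Sigma_\infty)=1$, then $h_\nu(\sigma)\ge\ln2$.
If $\nu(\Sigma_\infty)=0$, then $h_\nu(\sigma)\le\ln\kappa$. In particular,
$\Sigma_\infty$ is dense.
\end{lemma}

\begin{proof}
If $h_\nu(\sigma)<\ln2$, some predictor satisfies
$-\int\ln q(\omega_0\mid\omega_1\omega_2\cdots)\,d\nu<\ln2$. By the ergodic
theorem, almost surely $\omega_{[0,n)}\in\cb$ for all large $n$. So
$\nu(\Sigma_\infty)=0$.

If $\nu(\Sigma_\infty)=0$, then $\{\max H\le T\}$ has positive measure for some
$T$. This set meets at most $\sum_{t\le T}5^t\kappa^{n-t}$ cylinders of length
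$n$, so $h_\nu(\sigma)\le\ln\kappa$. In particular, the uniform Bernoulli
measure gives full measure to $\Sigma_\infty$.
\end{proof}

\subsection{Unpredictable Labels}
Fix $p\in(0,\frac12]$, $\lambda\in[\frac12,1)$ and
$K\in\{1,2,\dots,\infty\}$. Put $\beta(1):=p$ and $\beta(0):=1-p$. Consider the
predictors $q'_1,q'_2,\dots$ of a letter in $\{0,1\}$ from a word over
$\{0,1,*\}$. For such a word $v$ of length $m$, put
$$L_q(v):=\prod_{i<m,\ v_i\ne*}\frac{q(v_i\mid v_{[i+1,m)})}{\beta(v_i)},
\qquad L(v):=\sum_{l\ge1}2^{-l}L_{q'_l}(v).$$
Then $L$ equals $1$ on the empty word, and
\begin{equation}\label{eq_mart}
L(*v)=L(v)=\beta(0)L(0v)+\beta(1)L(1v).
\end{equation}

For a nonempty good word $w$, let $T(w)$ be the length of its longest good
proper prefix. We shall give it a label $\Xi(w)\in\{0,1,*\}$. For $w$ good and
$0\le m\le|w|$, let $\zeta^m(w)$ be the word of length $m$ whose $i$-th letter
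is $\Xi(w_{[i,b)})$, where $b\ge m$ is the least integer such that $w_{[i,b)}$
is good. Note that $\zeta^m(w)=\zeta^m(u)$ for every good prefix $u$ of $w$
with $|u|\ge m$.

\begin{lemma}\label{le_label}
The labels can be chosen so that $\Xi(w)=*$ exactly when $T(w)\ge K$, and
$$L(\zeta^m(w))\le\frac{\lambda^{-m}}{1-\lambda}
\quad\text{for all good $w$ and }m\le|w|.$$
\end{lemma}

\begin{proof}
We proceed by induction on $|w|$. Let $w'$ be $w$ with its first letter
removed. For $T(w)<m\le|w|$ we have $\zeta^m(w)=\Xi(w)\zeta^{m-1}(w')$, and
$\zeta^{m-1}(w')$ is already defined. We choose $\Xi(w)$ so that
$$\sum_{T(w)<m\le|w|}\lambda^mL(\zeta^m(w))\le
\sum_{T(w)<m\le|w|}\lambda^mL(\zeta^{m-1}(w')).$$
By \eqref{eq_mart}, equality holds for the label $*$, and the inequality holds
for at least one of the labels $0$ and $1$.

As $u$ runs over the nonempty good prefixes of $w$, the intervals $(T(u),|u|]$
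partition $\{1,\dots,|w|\}$. Add the corresponding inequalities. For
$V(w):=\sum_{m=0}^{|w|}\lambda^mL(\zeta^m(w))$ we obtain
$V(w)\le1+\lambda V(w')$. Hence $V(w)\le1/(1-\lambda)$.
\end{proof}

Apply the lemma with the constant predictor $\frac12$. It shows that the number
of letters $1$ in $\zeta^m(w)$ is at most $m\ln4/\ln(1/p)+O(1)$. So there is
$c(p)\in(0,\ln2]$, with $c(p)\to0$ as $p\to0$, such that
\begin{equation}\label{eq_count}
\text{at most $O(e^{c(p)m})$ words $\zeta^m(w)$ have a given set of positions
of $*$.}
\end{equation}
The implied constant depends only on the parameters.

\subsection{Construction}
Take a finite or countable family of labelings $\Xi_j$, $j\in J$, with
parameters $(p_j,\lambda_j,K_j)$ such that
\begin{equation}\label{eq_sum}
\sum_{j\in J}c(p_j)\le\ln2.
\end{equation}
For $\omega\in\Sigma_\infty$ and $t\in\NN$, put $y_{j,t}(\omega):=*$ if
$t\notin H(\omega)$. Otherwise put
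$y_{j,t}(\omega):=\Xi_j(\omega_{[0,t^+)})$, where $t^+$ is the next element of
$H(\omega)$. Define
$$\iota(\omega):=\big(\omega_i,(y_{j,t}(\sigma^i\omega))_{j,t}\big)_{i\in\NN}
\in\big(\{1,\dots,5\}\times\{0,1,*\}^{J\times\NN}\big)^\NN.$$
Let $X$ be the closure of $\iota(\Sigma_\infty)$ in the product topology, and
let $f$ be the shift. The projection $\pi:X\to\Sigma$ is onto, by Lemma
\ref{le_dich}. We also write $y_{j,t}(x)$ for the corresponding coordinate of
$x\in X$ at position $0$.

The following conditions are closed and hold on $\iota(\Sigma_\infty)$. So they
hold for all $x\in X$, with $\omega=\pi(x)$.
\begin{enumerate}
\item[(F1)] $y_{j,t}(x)\ne*$ if and only if $t\in H(\omega)$ and $t<K_j$.
\item[(F2)] If $t<t^+$ are consecutive elements of $H(\omega)$, then
$y_{j,t}(x)=\Xi_j(\omega_{[0,t^+)})$.
\end{enumerate}
In particular, $\pi$ is one-to-one over $\Sigma_\infty$.

For $x\in X$ and $i<m$, let $t_i:=\max(H(\sigma^i\omega)\cap[0,m-i))$. Let
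$\zeta^m_j(x)$ be the word with letters $y_{j,t_i}(f^ix)$, $i<m$. It is a
locally constant function of $x$. For $x=\iota(\omega)$, it is the word
$\zeta^m(w)$ of the $j$-th labeling, for any good prefix $w$ of $\omega$ with
$|w|\ge m$. So Lemma \ref{le_label} and \eqref{eq_count} apply to
$\zeta_j^m(x)$ for every $x\in X$.

\begin{lemma}\label{le_isct}
The system $(X,f)$ has entropy $\ln5$ and has the Climenhaga-Thompson structure
for $\phi=0$, with $\pe(0),\pb(0)\le\ln(2\kappa)$. If all $K_j$ are finite, it
is asymptotically entropy expansive.
\end{lemma}

\begin{proof}
\emph{Counting.} Fix $k$ and a finite set $J_0\subset J$. Let $\bar x$ be the
sequence obtained from $x$ by keeping only $\omega$ and the coordinates
$y_{j,t}$ with $j\in J_0$ and $t<k$. By (F1) and (F2), for $i\le m-k$ and
$t<k$, the value $y_{j,t}(f^ix)$ is determined by $\omega_{[0,m)}$ and
$\zeta^m_j(x)$. The positions of $*$ in $\zeta^m_j(x)$ are determined by
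$\omega_{[0,m)}$. By \eqref{eq_count} and \eqref{eq_sum}, only $O(2^m)$ words
$\bar x_{[0,m)}$ lie over a given word $\omega_{[0,m)}$. Hence
$$h_\mu(f)\le h_{\pi_*\mu}(\sigma)+\ln2\quad\text{for all }\mu\in\cm(X,f).$$

Let $\mu$ be ergodic and $\nu:=\pi_*\mu$. If $\nu(\Sigma_\infty)=1$, then
$h_\mu(f)=h_\nu(\sigma)$, and $\mu(\NE(\ep))=0$ for every $\ep$ small enough to
distinguish the five letters. Otherwise $h_\mu(f)\le\ln(2\kappa)<\ln5$, by
Lemma \ref{le_dich}. Thus $h(f)=\ln5$ and $\pe(0)\le\ln(2\kappa)$.

If all $K_j$ are finite, then any finite set $J_1$ of labelings involves only
finitely many nonconstant coordinates. For small $\ep$, all points of
$\Gamma_\ep(x)$ agree in these coordinates and in $\omega$. The same count
gives $h^*(f,\ep)\le\sum_{j\notin J_1}c(p_j)$, so $h^*(f)=0$.

\emph{Decomposition.} Put $\cd:=X\times\NN$, $\cp:=X\times\{0\}$ and
$$\cg:=\{(x,n):\pi(x)_{[0,n)}\text{ is good}\},\qquad
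\cs:=\{(x,n):\pi(x)_{[0,n)}\in\cb^*\}.$$
This is a decomposition, and the count above gives $\pb(0)\le\ln(2\kappa)$.
Condition (3) of Definition \ref{def_ct} is trivial for $\phi=0$.

\emph{Gluing.} Given $\delta$, choose $k$ and $J_0$ so that
$\bar x_{[0,k)}=\bar z_{[0,k)}$ implies $d(x,z)\le\delta$. Each of the finitely
many words $v=\bar x_{[0,2k)}$, $x\in X$, also arises from a point of
$\iota(\Sigma_\infty)$. By (F1) and (F2), there is a word $u_v$ such that
$\bar z$ begins with $v$ whenever $\pi(z)$ begins with $u_v$. We may take all
$u_v$ of the same length $M\ge2k$.

Let $(x,n)\in\cg$ with $n\ge k$, and let $\omega=\pi(x)$. Put
$v:=\bar x_{[n-k,n+k)}$ and $W(x,n):=\omega_{[0,n-k)}u_v$. This word begins
with $\omega_{[0,n)}$. Suppose that $\pi(z)$ begins with $W(x,n)$. Then
$\bar z$ and $\bar x$ agree on $[n-k,n+k)$ by the choice of $u_v$. They agree
at each $i<n-k$ by (F1) and (F2), because $n-i$ lies in $H(\sigma^i\omega)$ and
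exceeds $k$. So $d_n(z,x)\le\delta$.

Given a sequence of such segments, concatenate their words $W(x,n)$. Any lift
of the resulting point of $\Sigma$ $\delta$-traces the sequence, with all gaps
equal to $M-k$.
\end{proof}

\subsection{Lower Estimate of Entropy}

\begin{lemma}\label{le_entlow}
Let $\mu$ be ergodic with $\pi_*\mu(\Sigma_\infty)=0$, and put
$T(x):=\max H(\pi(x))$. For every $j\in J$,
$$h_\mu(f)\ge\mu(T<K_j)\ln\frac1{1-p_j}+\ln\lambda_j .$$
\end{lemma}

\begin{proof}
Put $Z_0(x):=y_{j,T(x)}(x)$ and $Z_i:=Z_0\circ f^i$. By (F1), $Z_0\ne*$ exactly
when $T<K_j$. The $i$-th letter of $\zeta^m_j(x)$ equals $Z_i(x)$ outside a set
of measure $\mu(T\ge m-i)$, which tends to $0$ as $m-i\to\infty$.

Fix a predictor $q$. By Lemma \ref{le_label},
$\ln L_q(\zeta^m_j(x))\le-m\ln\lambda_j+O(1)$ uniformly in $x$. The left side
is a sum of $m$ uniformly bounded terms, each depending on boundedly many
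consecutive letters. Integrating, dividing by $m$ and letting $m\to\infty$, we
get
$$\int_{Z_0\ne*}\ln\frac{q(Z_0\mid Z_1Z_2\cdots)}{\beta(Z_0)}\,d\mu
\le-\ln\lambda_j.$$
Approximating conditional probabilities by predictors gives
$$\inf_q\int_{Z_0\ne*}-\ln q(Z_0\mid Z_1Z_2\cdots)\,d\mu
\le H_\mu(Z_0\mid Z_1,Z_2,\dots)\le h_\mu(f).$$
Since $\beta\le1-p_j$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thex}]
By Lemma \ref{le_dich}, an ergodic measure not covered by Lemma \ref{le_entlow}
has entropy at least $\ln2$.

For (1), use one labeling, with $p=\frac12$ and $K=\infty$. Every ergodic
measure, and hence every invariant measure, has entropy at least
$\ln(2\lambda)$. Take $\lambda$ close to $1$ and $\kappa$ close to $2$, and
apply Lemma \ref{le_isct}.

For (2), let $J=\{1,2,\dots\}$ and $K_j=j$. Choose $p_j$ small enough for
\eqref{eq_sum}, and put $\lambda_j:=(1-p_j)^{1/3}$. Given $\mu$ as in Lemma
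\ref{le_entlow}, choose $j$ with $\mu(T<j)\ge\frac12$. Then
$h_\mu(f)\ge-\frac16\ln(1-p_j)>0$. So $0\notin\sH(X,f)$. Lemma \ref{le_isct}
and Theorem \ref{thmain}(1) now give $\sH(X,f)=(0,\ln5]$.
\end{proof}

\begin{remark}
Theorem \ref{thex} also holds for homeomorphisms, with the two-sided definition
of $\NE(\ep)$. The map $f$ is onto, because $\pi$ is onto and is one-to-one
over $\Sigma_\infty$. Passing to the natural extension preserves the entropies
and the counts above. The only change is that gluing must also control $k$
positions in the past.

For this, fix $\theta\in(2,\kappa)$ and take $n_0$ with
$\sum_{n\ge n_0}(\theta/\kappa)^n\le1$. Define $\cg$ and $\cs$, but not the
labels, using the larger set $\{w:|w|\ge n_0,\ Q(w)\ge\theta^{-|w|}\}$ in place
of $\cb$. Since $Q(uw)\le Q(w)$, every sufficiently long word that is good in
the new sense stays good in the old sense when $k$ letters are added on its
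left. The gluing argument of Lemma \ref{le_isct} then applies to the segments
$(f^{-k}x,n+k)$.
\end{remark}

\end{document}
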